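\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vro}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\me}{\mathcal{E}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\my}{\mathcal{Y}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\mc}{\mathcal{C}}

\title{A criterion for the nonlinear stability of a background magnetic field for the 3D compressible MHD equations with anisotropic dissipation}
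\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the compressible magnetohydrodynamic (MHD) equations in $\R^3$ near an arbitrary constant magnetic field, with arbitrary constant nonnegative viscosity and resistivity matrices and a bulk viscosity that may vanish. We prove that the equilibrium is asymptotically stable if undamped plane waves exist in only finitely many directions and none of them compresses the fluid. When this condition fails, we construct arbitrarily small perturbations whose Sobolev norms become arbitrarily large. One essentially non-resistive family is left undecided. In particular, with bulk viscosity, one direction of shear viscosity and one of magnetic diffusion give stability exactly when these two directions and the field are pairwise non-parallel. Without bulk viscosity and with isotropic resistivity, one direction of viscosity gives stability exactly when it is oblique to the field.
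\end{abstract}

\tableofcontents

\section{Introduction}

The compressible MHD equations describe a conducting gas and the magnetic field it carries. Their simplest equilibrium is a gas at rest in a uniform field. If viscosity and resistivity act in every direction, then every plane wave on this equilibrium is damped, and small disturbances die out.

In a magnetized plasma the transport coefficients in different directions differ by orders of magnitude \cite{Br}. This leads to models in which some coefficients vanish, so that some waves are not damped at all. How much dissipation can be removed before stability is lost? For compressible flow this question has been studied one model at a time. Our purpose is to answer it by a criterion.

We consider, in $\R^3$,
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho\p_tu+\rho u\cdot\nabla u-\Delta_Mu-\lambda\nabla\dv u+\nabla P(\rho)=B\cdot\nabla B-\tfrac12\nabla|B|^2,\\
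&\p_tB+u\cdot\nabla B-\Delta_NB=B\cdot\nabla u-B\dv u,\\
&\dv B=0 .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the magnetic field $B$. The matrices $M,N$ are constant, symmetric and nonnegative, $\Delta_M=\sum M_{ij}\p_i\p_j$, and $\lambda\ge0$. We call $\lambda$ the bulk viscosity. The pressure is smooth, with $P'>0$, and is normalized by $P'(1)=1$. For any $h\in\R^3$ the state $(1,0,h)$ is an equilibrium, and we write
\[
U=(\vro,u,b):=(\rho-1,\,u,\,B-h),\qquad U|_{t=0}=U_0,\qquad \dv b_0=0 .
\]

The linearized system has three kinds of undamped incompressible plane waves: shear flows, magnetostatic states and Alfv\'en waves. Their wave vectors fill, respectively, the subspaces
\[
Z_u=\ker M\cap h^\perp,\qquad Z_b=\ker N\cap h^\perp,\qquad Z_A=\ker M\cap\ker N .
\]
The criterion consists of four conditions.
\begin{itemize}
\item[(H1)] $\dim Z_u\le1$.
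\item[(H2)] $\dim Z_b\le1$.
\item[(H3)] $\dim Z_A\le1$.
\item[(H4)] Either $\lambda>0$, or every nonzero $\xi\in\ker M$ satisfies $N\xi\ne0$ and $\xi\times h\ne0$.
\end{itemize}
Condition (H4) says that every compressive plane wave is damped. Fix $2<q<3$ and put
\[
\sigma=\frac12-\frac1q,\qquad p=\frac q{q-1},\qquad \|U\|_X=\|U\|_{H^m}+\big\||\xi|^{-1}\wh U\big\|_{L^q}.
\]
The space $X$ contains $H^m\cap L^1$ and $H^m\cap\dot W^{-1,p}$.

\begin{theo}\label{thm1}
There is an integer $m_0(q)$ with the following property. Let $m\ge m_0(q)$ and assume {\rm(H1)--(H4)}. If $\|U_0\|_X$ is sufficiently small, then \eqref{mhd} has a unique global solution with $U\in C([0,\infty);H^m)$, and for all $t\ge0$
\begin{gather}
\|U(t)\|_{H^m}^2+\int_0^t\big\|(M^{1/2}\nabla u,\sqrt\lambda\dv u,N^{1/2}\nabla b)\big\|_{H^m}^2\,ds\le C\|U_0\|_X^2,\label{est1}\\
\|U(t)\|_{L^2}+(1+t)^{1/2}\|U(t)\|_{W^{2,\infty}}\le C(1+t)^{-\sigma/2}\|U_0\|_X.\label{est2}
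\end{gather}
\end{theo}

The converse holds outside the family of coefficients for which
\begin{equation}\label{exc}
\dim Z_b\ge2\quad\text{and}\quad M\text{ is positive definite on }Z_b .
\end{equation}

\begin{theo}\label{thm2}
Let $m\ge3$ and $P''(1)>-2$. Suppose that one of {\rm(H1), (H3), (H4)} fails, or that {\rm(H2)} fails and \eqref{exc} does not hold. Then for every $\delta>0$ there are $t_*<\infty$ and a smooth solution $U\in C([0,t_*];H^m)$ such that
\[
\|U(0)\|_{H^m}\le\delta,\qquad \|U(t_*)\|_{H^m}\ge\delta^{-1}.
\]
If $m\ge m_0(q)$, one can also require $\|U(0)\|_X\le\delta$.
\end{theo}

The inequality $P''(1)>-2$ is the usual convexity condition of gas dynamics, and every $\gamma$-law satisfies it. Call the equilibrium \emph{stable} if small data in $X$ give global solutions and $\sup_t\|U(t)\|_{H^m}\to0$ as $\|U_0\|_X\to0$. The two theorems give the following.

\begin{coro}\label{cor}
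Let $m\ge m_0(q)$ and $P''(1)>-2$. For every $(M,N,\lambda,h)$ outside \eqref{exc}, the equilibrium is stable if and only if {\rm(H1)--(H4)} hold.
\end{coro}

\begin{rema}\label{rem1}
The exception \eqref{exc} cannot occur when $M$ has rank at most one or $N$ has rank at least two. Let $\mu,\nu,h$ be nonzero vectors.

(i) If $\Delta_M=(\mu\cdot\nabla)^2$, $\Delta_N=(\nu\cdot\nabla)^2$ and $\lambda>0$, then the equilibrium is stable if and only if no two of $\mu,\nu,h$ are parallel.

(ii) If $\Delta_M=(\mu\cdot\nabla)^2$, $\Delta_N=\Delta$ and $\lambda=0$, then it is stable if and only if $\mu$ is neither parallel nor perpendicular to $h$.

(iii) If $M=0$, it is unstable for every $N$, $\lambda$ and $h$. This includes inviscid resistive MHD.
\end{rema}

\begin{rema}
Gao, Hu, Peng and Wu \cite{GHPW1} proved stability in $H^m$, $m\ge3$, for $h=e_2$ and the four dissipative terms $\p_1^2u$, $\p_2^2u$, $\nabla\dv u$, $\p_1^2B$. Deleting one of these terms violates (H1), (H3), (H4) or (H2), respectively, and \eqref{exc} never holds. By Theorem \ref{thm2}, none of the four can be dropped from their theorem.

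In \cite{GHPW2} the same authors raise the global problem for the compressible Navier--Stokes equations with dissipation $\p_1^2u+\nabla\dv u$. The construction in Section \ref{sec-shear}, with $h=0$ and $B\equiv0$, shows that uniform Sobolev bounds fail for that system.
\end{rema}

\begin{rema}
There are three limitations. We do not decide the case \eqref{exc} when (H4) holds. Theorem \ref{thm2} gives norm inflation, and does not assert that a singularity forms. Finally, Theorem \ref{thm1} uses a large $m$ and a low-frequency condition, neither of which is needed in \cite{GHPW1} for the system treated there.
\end{rema}

The stability proof has two ingredients. The first is an algebraic inequality which identifies all the enhanced dissipation at once, including the damping of sound by resistivity when $\lambda=0$. The second is a null structure. Up to harmless terms, each quadratic interaction is proportional to the area of the triangle formed by its three wave vectors. The undamped wave vectors lie on linearly independent lines, so three of them never form a triangle of positive area. The instability proof follows one explicit mechanism for each failed condition, and a relative energy estimate shows that true solutions follow it too.

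Global small solutions of fully dissipative compressible systems were obtained by Matsumura and Nishida \cite{MN}. The general theory of Umeda, Kawashima and Shizuta \cite{UKS,SK} requires every plane wave to be damped. Beauchard and Zuazua \cite{BZ} studied relaxation systems for which this condition fails. For incompressible MHD with partial dissipation, stabilization by a background field was proved by Wu and Zhu \cite{WZu} and, with viscosity in one direction, by Lin, Wu and Zhu \cite{LWZ}.

For compressible MHD in $\R^3$, Wu and Zhai \cite{WZ1} treated full viscosity with horizontal magnetic diffusion. The works closest to ours are \cite{GHPW1}, described above, and \cite{GHPW2}. The latter treats the terms $\p_1^2u$, $\nabla\dv u$, $\p_1^2B$, $\p_2^2B$ with $h=e_2$, for data in a horizontal negative Sobolev space. Both systems satisfy (H1)--(H4) with $Z_u=Z_b=Z_A=\R e_3$. Both use three directional second derivatives in addition to bulk viscosity. Remark \ref{rem1} shows that two can suffice, and that bulk viscosity can be dispensed with. For the non-resistive problem we refer to \cite{WZ2,LLWX,Zhu}.

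Several of our tools come from elsewhere. Lemma \ref{lem-alg} is a quantitative form of the Shizuta--Kawashima eigenvector test, known in control theory as the Hautus test. We turn it into a time-integrated bound by the cutoff argument of Burq and Zworski \cite{BuZ}. Null forms go back to Klainerman \cite{Kl}. The idea of trading $h\cdot\nabla u$ for $\p_tb$ in a top-order cubic term is taken from \cite{GHPW1}. In Section \ref{sec-inst} we use Dafermos's relative entropy \cite{Da}, short waves on a shear flow \cite{LH}, and weakly nonlinear geometric optics \cite{HK}.

The constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $M,N,\lambda,h,P,m,q$, but never on time. We write $\jb{x}=(1+|x|^2)^{1/2}$ and $\dv(v\otimes w)=\sum_l\p_l(v_lw)$. A Fourier multiplier is denoted by the same letter as its symbol.

Section \ref{sec-outline} describes the obstacles and the plan. Section \ref{sec-est} contains the a priori estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec-thm1} and \ref{sec-inst}.

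\section{Difficulties and outline of our approach}\label{sec-outline}

Let $d(\xi)$ be the distance from $\xi$ to the undamped lines. Linear waves decay at the rate $d(\xi)^2/\jb\xi^2$, which at bounded frequencies is that of a two-dimensional heat flow. For data in $X$, the norm $\|\nabla U\|_{L^\infty}$ is therefore square integrable in time but need not be integrable, and the usual energy inequality does not close.

\medskip\noindent\textbf{Step 1: Enhanced dissipation.}
We collect in a vector $\Gamma U$ the quantities that gain a factor $t^{-1/2}$ under the linear flow. Besides those in the energy identity, they are $d\,U$, $\dv u$, $\nabla(\vro+h\cdot b)$ and $h\cdot\nabla\vro$.

\medskip\noindent\textbf{Step 2: Null structure and decay.}
In conservative variables, each quadratic term either lies in the range of $\Gamma^*$ or has the form $\dv(v\otimes w)$ with $\dv v$ controlled by $\Gamma$. For the latter we use
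\begin{equation}\label{null}
|\xi\cdot\wh v(\eta)|\le|\eta|^{-1}\big(|\xi|\,|\eta\cdot\wh v(\eta)|+|\xi\times\eta|\,|\wh v(\eta)|\big).
\end{equation}
This yields $U\in L^2_tW^{2,\infty}$ and $\Gamma U\in L^1_tW^{2,\infty}$. The factor $|\eta|^{-1}$ is the reason for the low-frequency part of the norm of $X$.

\medskip\noindent\textbf{Step 3: Highest-order derivatives.}
The same null structure controls the top-order interactions near a single line. A new difficulty arises when there are several lines, since a wave near one line strains short waves near another. If the straining wave is stationary, it varies in a direction in which the short waves are dissipated. If it is an Alfv\'en wave, it oscillates, and we integrate by parts in time.

\medskip\noindent\textbf{Step 4: Instability.}
If a whole plane of wave vectors is undamped, a weak shear flow survives long enough to carry a second wave to high frequency. If a compressive wave is undamped, a wide beam steepens according to the Burgers equation before it can spread.

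\section{Global in time estimates}\label{sec-est}

Put $\ml=\Delta_M+\lambda\nabla\dv$ and $|\xi|_M=(M\xi\cdot\xi)^{1/2}$, and define $|\xi|_N$ in the same way. For $V=(\vro,u,b)\in\mathbb C^7$ write $\pi=\vro+h\cdot b$ and $a=h\cdot\xi$, and set
\[
A(\xi)V=\big(\xi\cdot u,\ \pi\xi-ab,\ (\xi\cdot u)h-au\big),\qquad
D(\xi)V=\big(|\xi|_Mu,\ \sqrt\lambda\,\xi\cdot u,\ |\xi|_Nb\big).
\]
The linearized system is $\p_tU+LU=0$ with $L=iA+D^*D$. The matrix $A(\xi)$ is real and symmetric. Both $A(\xi)$ and $D^*D(\xi)$ preserve $E_\xi=\{V:\xi\cdot b=0\}$.

In the conservative variables $W=(\vro,j,b)$, where $j=\rho u$, the system reads
\begin{equation}\label{cons}
\p_tW+LW=\mq(W)+\mc(W),
\end{equation}
with the quadratic part
\begin{equation}\label{quad}
\mq(W)=-\begin{pmatrix}0\\ \dv(j\otimes j-b\otimes b)+\frac12\nabla\big(P''(1)\vro^2+|b|^2\big)+\ml(\vro j)\\ \dv\big(j\otimes(b-\vro h)-(b-\vro h)\otimes j\big)\end{pmatrix}.
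\end{equation}
The remainder $\mc(W)$ is a sum of first and second derivatives of cubic monomials in $W$ whose coefficients are smooth functions of $\vro$.

For the rest of this section we assume (H1)--(H4). A nonzero vector lying in two of $Z_u,Z_b,Z_A$ lies in the third. Hence either the three spaces are one and the same line, or they intersect pairwise trivially. In the second case $Z_A\cap h^\perp=\{0\}$, whereas $Z_u,Z_b\subset h^\perp$. Thus $Z=Z_u\cup Z_b\cup Z_A$ is a union of at most three \emph{linearly independent} lines. If $Z=\{0\}$, we replace $Z$ by an arbitrary line. Define $d(\xi)=\operatorname{dist}(\xi,Z)$ and
\begin{align*}
\Gamma(\xi)V&=\big(D(\xi)V,\ d(\xi)V,\ \xi\cdot u,\ |\xi|\pi,\ a\vro\big),\\
\kappa(\xi)&=\min\big\{1,\ |\xi|_M+|\xi|_N,\ |\xi|_M+|a|/|\xi|,\ |\xi|_N+|a|/|\xi|\big\}.
\end{align*}
With $\Phi(t,\xi)=|\Gamma\wh W(t,\xi)|+\jb t^{-1/2}|\wh W(t,\xi)|$, the energy, dissipation and decay functionals are
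\begin{align*}
\me(t)&=\|U\|_{H^m}^2,\qquad\qquad
\md(t)=\|DU\|_{H^m}^2+\|\Gamma U\|_{H^{m-1}}^2+\|\kappa\nabla U\|_{H^{m-1}}^2,\\
\my(t)&=\jb t^{\frac12-\frac\sigma4}\big\|\jb\xi^{-3}\Phi\big\|_{L^q}+\jb t^{1+\frac{3\sigma}4}\big\||\xi|^{-1}\Phi\big\|_{L^1}.
\end{align*}

\begin{prop}\label{prop}
Let $m\ge m_0(q)$, and let $U\in C([0,T];H^{m+2})$ be a solution with $U_0\in X$. If $\delta$ is small and
\begin{equation}\label{boot}
\|U_0\|_X\le\delta,\qquad\sup_{[0,T]}(\me+\my^2)+\int_0^T\md\,dt\le\delta^2,
\end{equation}
then $\sup_{[0,T]}(\me+\my^2)+\int_0^T\md\,dt\lesssim\|U_0\|_X^2+\delta^3$.
\end{prop}

\subsection{Enhanced dissipation estimates}

\begin{lemm}\label{lem-alg}
For $\tau\in\R$, $\xi\neq0$ and $V\in E_\xi$, put $e=|(A(\xi)-\tau)V|+|DV|$. Then
\[
|\Gamma V|\lesssim e,\qquad \kappa|V|\lesssim|DV|+e/|\xi| .
\]
\end{lemm}

\begin{proof}
The first inequality is homogeneous in $(\tau,\xi)$, so we take $|\xi|=1$. For large $|\tau|$ we have $|V|\lesssim e$, so we may assume that $\tau$ is bounded. By the definition of $e$,
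\begin{equation}\label{three}
\xi\cdot u=\tau\vro+O(e),\qquad \pi\xi-ab=\tau u+O(e),\qquad(\xi\cdot u)h-au=\tau b+O(e).
\end{equation}
The second relation gives $\pi=\tau\,\xi\cdot u+O(e)$.

We claim that $\xi\cdot u=O(e)$. This is clear if $\lambda>0$. If $\lambda=0$, then by (H4) and compactness there is $c>0$ such that each unit vector satisfies $|\xi|_M\ge c$ or $\min(|\xi|_N,|\xi\times h|)\ge c$. In the first case $u=O(e)$. In the second case $b=O(e)$, so that $\tau\,\xi\times u=O(e)$. The vector product of $\tau\xi$ with the third relation then gives $\tau\,\xi\cdot u=O(e)$. Hence $\pi$, then $\vro$, and then $\xi\cdot u$ are $O(e)$.

By the claim and \eqref{three}, the quantities $\tau\vro$, $\pi$, $ab+\tau u$ and $au+\tau b$ are all $O(e)$. If $|\tau|\ge|a|/2$, this gives $a\vro=O(e)$. Otherwise it gives $|a|(|u|+|b|)\lesssim e$, and again $a\vro=a\pi-a\,h\cdot b=O(e)$. Subtracting $|a||b|=|\tau||u|+O(e)$ from $|a||u|=|\tau||b|+O(e)$, we also get
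\begin{equation}\label{equi}
|a|\,\big||u|-|b|\big|\lesssim e .
\end{equation}
Consequently
\[
\big(|\xi|_M+\min(|a|,|\xi|_N)\big)|u|+\big(|\xi|_N+\min(|a|,|\xi|_M)\big)|b|\lesssim e .
\]
The seminorms $|\xi|_M+|a|$, $|\xi|_N+|a|$ and $|\xi|_M+|\xi|_N$ are comparable to the distances to $Z_u$, $Z_b$ and $Z_A$. Since $\vro=\pi-h\cdot b$, we obtain $d|V|\lesssim e$, which completes the first inequality.

By homogeneity \eqref{equi} holds for all $\xi$. Dividing it by $|\xi|$ and arguing in the same way proves the second inequality.
\end{proof}

\begin{lemm}\label{lem-lin}
If $V(t)\in E_\xi$ solves $\p_tV+iA(\xi)V=F$ on $[0,T]$, then
\begin{equation}\label{obs}
\int_0^T\big(|\Gamma V|^2+\kappa^2|\xi|^2|V|^2\big)dt\lesssim\jb\xi^2\Big(\sup_t|V|^2+\int_0^T|DV|^2dt\Big)+\int_0^T|F|^2dt .
\end{equation}
Moreover, regarding $L$ and $\Gamma$ as operators on $E_\xi$, we have for $k,l\in\{0,1\}$
\begin{equation}\label{semi}
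\big|\Gamma^ke^{-tL(\xi)}(\Gamma^*)^l\big|\lesssim\jb\xi^{2}\jb t^{-(k+l)/2}\exp\big(-ct\,d(\xi)^2/\jb\xi^2\big).
\end{equation}
\end{lemm}

\begin{proof}
Let $\chi(t)$ be the minimum of $1$ and the distance from $t$ to $\R\setminus(0,T)$. Apply Lemma \ref{lem-alg} to the Fourier transform in time of $\chi V$, and use Plancherel's theorem. This controls the integral over $[1,T-1]$. On the rest of $[0,T]$ use $|\Gamma|+\kappa|\xi|\lesssim|\xi|$. This proves \eqref{obs}.

For $V=e^{-tL}V_0$ the norm $|V|$ is nonincreasing, $2\int_0^\infty|DV|^2dt\le|V_0|^2$, and $F=-D^*DV$. Hence
\[
\int_0^\infty|\Gamma e^{-tL}|^2dt\lesssim\jb\xi^2 .
\]
In particular $td^2|e^{-tL}|^2\lesssim\jb\xi^2$, and the semigroup property gives $|e^{-tL}|\lesssim\exp(-ctd^2/\jb\xi^2)$. Averaging $\Gamma e^{-tL}=\Gamma e^{-sL}e^{-(t-s)L}$ over $0<s<t/2$, we bound $|\Gamma e^{-tL}|$ by $\jb\xi\jb t^{-1/2}$ times a similar exponential. The same estimates hold for $L^*=-iA+D^*D$. Taking adjoints and splitting $t$ into two halves gives \eqref{semi}.
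\end{proof}

\subsection{Decay estimates}

Set $\alpha(t)=\|\jb\xi^2\wh U\|_{L^1}$ and $\beta(t)=\|\jb\xi^2\Gamma\wh U\|_{L^1}$.

\begin{lemm}\label{lem-decay}
Under \eqref{boot}, for $0\le t\le T$ we have $\my(t)\lesssim\|U_0\|_X+\delta^2$ and
\begin{equation}\label{ab}
\|U(t)\|_{L^2}+\jb t^{1/2}\alpha(t)+\jb t\beta(t)\lesssim\delta\jb t^{-\sigma/2}.
\end{equation}
\end{lemm}

\begin{proof}
Fix $t$. Let $R=\jb t^{\epsilon}$ and $\gamma=3\sigma/4$. We write $f\lessapprox g$ when $f\lesssim R^{C_0}g$ for an absolute constant $C_0$. Powers of $\log(2+t)$ are absorbed in this notation. We take $\epsilon$ so small that each such loss is at most $\jb t^{\sigma/4}$, and then take $m_0\ge10+10/\epsilon$.

By \eqref{boot} and interpolation, for $s\le t$,
\begin{equation}\label{Phi}
\big\||\xi|^{-1}\Phi(s)\big\|_{L^1}\le\delta\jb s^{-1-\gamma},\qquad\|\Phi(s)\|_{L^r(|\xi|\le R)}\lessapprox\delta\jb s^{-1/r-\gamma}\quad(1\le r\le q).
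\end{equation}
On $|\xi|>R$ we use the $H^m$ bound. This proves \eqref{ab} for $W$, even with the weight $\jb\xi^3$. Since $U-W$ is quadratic and the weighted Wiener space is an algebra, $\|\jb\xi^3(\wh U-\wh W)\|_{L^1}\lesssim\delta^2\jb t^{-1-\sigma}$. Thus \eqref{ab} holds.

We estimate $\my$ from Duhamel's formula for \eqref{cons}. Put $g_\tau(\xi)=\exp(-c\tau d(\xi)^2/R^2)$, where $c>0$ may decrease from line to line. Integrating first along the lines of $Z$, we find for $\tau\le t$
\begin{equation}\label{gauss}
\|g_\tau\|_{L^p(|\xi|\le R)}\lessapprox\jb\tau^{-1/2-\sigma},\qquad
\big\||\xi|^{-1}g_\tau\big\|_{L^1(|\xi|\le R)}\lessapprox\jb\tau^{-1}.
\end{equation}
Since $\vro_0u_0\in H^m\cap L^1$, we have $\|W_0\|_X\lesssim\|U_0\|_X$. By \eqref{semi}, \eqref{gauss} and the $H^m$ bound, the term $e^{-tL}W_0$ contributes $O(\|U_0\|_X)$ to $\my(t)$.

The nonlinearity is $O(\delta^2)$ in $W^{m-2,1}$. By the choice of $m_0$, the interactions in which the output or one of the factors $W$ has frequency larger than $R$ contribute $O(\delta^2)$ to $\my(t)$. From now on these frequencies are restricted to the ball of radius $R$.

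\smallskip\noindent\textbf{The null structure.}
The gradient term and the term $\ml(\vro j)$ in \eqref{quad} are $\Gamma^*$ applied to a quantity of size $\lessapprox G:=|\wh W|*|\wh W|$. The other terms have the form $\dv(v\otimes w)$ with $v\in\{j,b,\vro h\}$, and for these $|\eta\cdot\wh v(\eta)|\lesssim|\Gamma\wh W(\eta)|$.

Let $\xi=\eta+\zeta$, and assign to each frequency a nearest line of $Z$. Put $d_*=d(\xi)+d(\eta)+d(\zeta)$. There are three cases.
\begin{itemize}
\item If $\xi$ has the same line as $\eta$ or $\zeta$, then $|\xi\times\eta|=|\xi\times\zeta|\lesssim|\xi|d_*+|\eta|d(\xi)$.
\item If the three lines are distinct, then $|\eta|\lesssim d_*$ by linear independence, so $|\xi\times\eta|\lesssim|\xi|d_*$.
\item Otherwise $\eta$ and $\zeta$ share a line and $\xi$ has another. Then $|\xi|\lesssim d_*$. Let $G'$ be the part of the convolution $G$ that comes from this case.
\end{itemize}
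Define $H_0=\Phi*\Phi$ and $H_1=(|\cdot|^{-1}\Phi)*\Phi$. Recall that $d|\wh W|\le\Phi$ and $|\wh W(s)|\le\jb s^{1/2}\Phi(s)$. Using \eqref{null} in the first two cases, we bound the Fourier transform of $\dv(v\otimes w)$ at time $s$ by a multiple of
\[
|\xi|\big(\jb s^{1/2}+\jb sd(\xi)\big)H_1+d(\xi)G+|\xi|G'.
\]
By \eqref{Phi} and Young's inequality,
\begin{equation}\label{H}
\|H_i(s)\|_{L^r}\lessapprox\delta^2\jb s^{-1-1/r-2\gamma}\qquad\text{for }(i,r)=(1,1),\,(1,q),\,(0,q),\,(0,\infty).
\end{equation}
Likewise $|\wh{\mc(W)}|\lessapprox|\xi|\jb s^{1/2}H_1'$, where $H_1'$ obeys the same bounds as $H_1$. Here we use that a smooth function of $\vro$ is a constant plus a bounded element of the Wiener algebra. We include $H_1'$ in $H_1$.

Let $\tau=t-s$ and $\ell=\jb s^{1/2}+\jb s\jb\tau^{-1/2}$. We have $d\,g_\tau\lessapprox\jb\tau^{-1/2}g_\tau$. By \eqref{semi}, the nonlinear contribution to $\Phi(t,\xi)$ is therefore
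\begin{equation}\label{duh}
\lessapprox\int_0^t\jb\tau^{-1/2}g_\tau\Big(\ell|\xi|H_1+\jb\tau^{-1/2}G+|\xi|G'\Big)ds .
\end{equation}
Since $G\le\jb sH_0$ and $|\xi|G'\lesssim d(\xi)G+\jb s^{1/2}H_0$, the last two terms in the bracket may be replaced by $\ell H_0$.

\smallskip\noindent\textbf{The $L^q$ norm.}
By \eqref{H}, the $L^q$ norm of \eqref{duh} is
\[
\lessapprox\delta^2\int_0^t\big(\jb\tau^{-1/2}\jb s^{-1-\sigma/2}+\jb\tau^{-1}\jb s^{-1/2-\sigma/2}\big)ds\lessapprox\delta^2\jb t^{-1/2}.
\]

\smallskip\noindent\textbf{The $L^1(|\xi|^{-1}d\xi)$ norm.}
By \eqref{gauss} and \eqref{H}, the interval $s<t/2$ contributes
\[
\lessapprox\delta^2\jb t^{-1/2}\int_0^{t/2}\big(\jb t^{-1/2-\sigma}\jb s^{-1-\sigma/2}+\jb t^{-1}\jb s^{-1/2-2\gamma}\big)ds\lesssim\delta^2\jb t^{-1-\sigma}.
\]
On $s>t/2$, the $L^1$ bound in \eqref{H} shows that $H_1$ contributes $\lessapprox\delta^2\jb t^{-1-2\gamma}$. For $G$ and $G'$, put $d_t=d+\jb t^{-1/2}$, so that $g_\tau\lessapprox\jb\tau^{-1/2}/d_t$. It suffices to prove, for $t/2<s<t$, that
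\begin{equation}\label{schur}
\int\Big(\frac{G}{|\xi|}+\frac{G'}{d_t(\xi)}\Big)d\xi\lessapprox\|\Phi(s)\|_{L^2(|\xi|\le R)}^2\lessapprox\delta^2\jb t^{-1-2\gamma}.
\end{equation}
Now $|\wh W(\eta)||\wh W(\zeta)|\lesssim\Phi(\eta)^2d_t(\zeta)^{-2}+\Phi(\zeta)^2d_t(\eta)^{-2}$. By symmetry, we only need to bound
\[
\int K(\eta+\zeta)\,d_t(\zeta)^{-2}\,d\zeta
\]
uniformly in $\eta$, with $K=|\xi|^{-1}$ for $G$ and $K=1/d_t$ for $G'$. Integrate first along the line assigned to $\zeta$, and let $\perp$ denote the component orthogonal to it. For $G$ this gives $O(\log(CR/|\eta_\perp+\zeta_\perp|))$. For $G'$ it gives $O(\log(CR\jb t))$, because the line assigned to $\xi$ is a different one. The remaining two-dimensional integral against $(|\zeta_\perp|+\jb t^{-1/2})^{-2}$ is $O(\log^2(CR\jb t))$. This proves \eqref{schur}.

In both norms we have gained a factor $\jb t^{-\sigma/4}$ over the weights in $\my$, and it absorbs the loss in $\lessapprox$.
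\end{proof}

\subsection{Highest-order derivative estimates}

We use the standard commutator estimate (see \cite{Ta}) for a multiplier $S$ with symbol in the class $S^m_{1,0}$:
\begin{equation}\label{KP}
\|[S,f]g\|_{L^2}\lesssim\|\nabla f\|_{L^\infty}\|g\|_{H^{m-1}}+\|f\|_{H^{m}}\|g\|_{L^\infty}.
\end{equation}

\begin{lemm}\label{lem-top}
Under \eqref{boot}, $\ \sup_{[0,T]}\me+\int_0^T\|DU\|_{H^m}^2dt\lesssim\|U_0\|_{H^m}^2+\delta^3$.
\end{lemm}

\begin{proof}
Call a function of time \emph{admissible} if its integral over $[0,t]$ is $O(\delta^3)$, uniformly in $t\le T$. By \eqref{boot} and \eqref{ab}, any function bounded by
\[
\delta^2\beta+\delta\alpha^2+\delta\alpha\md^{1/2}+\delta\md
\]
is admissible. The physical energy identity gives the estimate at order zero, so we consider derivatives $\p^\nu$ with $|\nu|=m$.

\smallskip\noindent\textbf{Reduction to transport commutators.}
Apply $\p^\nu$ to the three equations in \eqref{mhd}, and test them with $(P'/\rho)\p^\nu\vro$, $\p^\nu u$ and $\p^\nu b$. Write
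\[
\p^\nu\big(P+\tfrac12|B|^2\big)=P'\p^\nu\vro+B\cdot\p^\nu b+Y_0,\qquad\|\nabla Y_0\|_{L^2}\lesssim\alpha\delta .
\]
The first two terms cancel against the terms containing $\dv\p^\nu u$ in the equations for $\vro$ and $b$. The principal terms containing $B\cdot\nabla$ cancel because $\dv B=0$. Two integrations by parts give
\[
\Big|\int\nabla Y_0\cdot\p^\nu u\,dx\Big|\lesssim\|\nabla Y_0\|_{L^2}\|\dv u\|_{H^{m-1}}\lesssim\delta\alpha\md^{1/2}.
\]
The principal transport terms and the time derivatives of the weights leave $O(\|\dv u\|_{L^\infty}\delta^2)=O(\delta^2\beta)$. The commutators $[\p^\nu,\vro]\dv u$ and $[\p^\nu,b]\dv u$ give admissible terms by \eqref{KP}. Finally, the momentum equation gives
\[
\p_tu+u\cdot\nabla u=h\cdot\nabla b+Y_1,\qquad\|Y_1\|_{H^{m-1}}\lesssim\md^{1/2}+\alpha\delta,\qquad\|Y_1\|_{L^\infty}\lesssim\beta+\alpha^2 .
\]
Hence $[\p^\nu,\vro](\p_tu+u\cdot\nabla u)$ may be replaced by $[\p^\nu,\vro h\cdot\nabla]b$. Up to admissible terms,
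\[
\frac12\frac d{dt}\int\Big(\frac{P'}\rho|\p^\nu\vro|^2+\rho|\p^\nu u|^2+|\p^\nu b|^2\Big)dx+\|D\p^\nu U\|_{L^2}^2
\]
is thus a linear combination of integrals
\[
I=\int(\p^\mu v\cdot\nabla\p^{\nu-\mu}w)\,\p^\nu w'\,dx,\qquad0<\mu\le\nu,\qquad v\in\{u,b,\vro h\},
\]
where $w,w'$ are components of $U$. We show that each $I$ is admissible.

\smallskip\noindent\textbf{Frequency analysis.}
Let $\eta,\zeta,\xi$, with sum zero, be the frequencies of $v,w,w'$, and let $l=|\mu|$. By \eqref{null}, the Fourier integrand of $I$ is at most a multiple of
\begin{equation}\label{integrand}
|\eta|^{l-1}|\zeta|^{m-l}|\xi|^m\big(|\zeta||\Gamma\wh U(\eta)|+|\eta\times\zeta||\wh U(\eta)|\big)|\wh U(\zeta)||\wh U(\xi)| .
\end{equation}
Call the three frequencies $\xi_1,\xi_2,\xi_3$ in increasing order of length, and let $\Lambda=|\xi_3|\le2|\xi_2|$. Put $U_i=|\wh U(\xi_i)|$, $\Gamma_i=|\Gamma\wh U(\xi_i)|$, $d_i=d(\xi_i)$ and $\kappa_i=\kappa(\xi_i)$. By Young's inequality, an integrand bounded by
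\begin{equation}\label{good}
\jb{\xi_1}^2\Big(\Lambda^{2m}\Gamma_1U_2U_3+\Lambda^{2m-1}U_1(\Gamma_2U_3+U_2\Gamma_3)+\Lambda^{2m}(\kappa_2+\kappa_3)U_1U_2U_3\Big)
\end{equation}
contributes $O(\delta^2\beta+\delta\alpha\md^{1/2})$. The first term of \eqref{integrand} has this bound. The second term is at most $\Lambda^{2m-1}|\xi_1\times\xi_2|U_1U_2U_3$.

Surround the lines of $Z$ by narrow disjoint double cones. If some $\xi_i$ lies outside all of them, then $|\xi_i|U_i\lesssim\Gamma_i$ and \eqref{good} applies. If $\xi_1$ shares a cone with $\xi_i$, where $i=2$ or $3$, then $|\xi_1\times\xi_2|\lesssim|\xi_1|d_i+\Lambda d_1$ and \eqref{good} applies again. By linear independence, the three frequencies cannot lie in three different cones.

It remains to treat $\xi_1$ in the cone of a line $\R\omega$, and $\xi_2,\xi_3$ in the cone of another line $\R\omega'$. Then
\[
|\xi_1|\lesssim\operatorname{dist}(\xi_1,\R\omega')\le d_2+d_3 .
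\]
This gives \eqref{good} if $\Lambda\le4$, or if $|\eta|^{l-1}|\zeta|^{m-l}|\xi|^m$ contains a positive power of $|\xi_1|$. So we may assume that
\begin{equation}\label{left}
\Lambda>4,\qquad\text{and either }\ l=1,\ \xi_1=\eta,\quad\text{or}\quad l=m,\ \xi_1=\zeta .
\end{equation}
Since $Z$ has at least two lines, $\omega'$ lies in exactly one of $Z_u,Z_b,Z_A$. Let $n$ be the seminorm $|\cdot|_M$, $|\cdot|_N$ or $|\cdot|_M+|\cdot|_N$ accordingly. In these three cases we have $N\omega'\ne0$, $M\omega'\ne0$ and $h\cdot\omega'\ne0$, respectively. Therefore $\kappa_i\gtrsim\min(1,n(\xi_i))$ for $i=2,3$.

If $\omega\notin Z_A$, then $n(\omega)\ne0$, and so $|\xi_1|\lesssim n(\xi_1)\le n(\xi_2)+n(\xi_3)$. It follows that $|\xi_1|\lesssim\jb{\xi_1}(\kappa_2+\kappa_3)$, and \eqref{good} applies.

\smallskip\noindent\textbf{Straining by an Alfv\'en wave.}
The last case is $\omega\in Z_A$, with $h\cdot\omega\ne0$, and $\omega'\in Z_u$ or $\omega'\in Z_b$. Let $\chi$ be the indicator function of the cone of $\omega$. Let $\chi'$ be a smooth even symbol of order zero, equal to one on the cone of $\omega'$ for $|\xi|\ge2$, and supported in a slightly larger cone where $|\xi|\ge1$.

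For $l=1$ or $l=m$, the integrand of $I$ is a sum of products of one first derivative and two derivatives of order $m$. Insert $\chi$ on the first factor and $\chi'$ on the other two, and subtract the result from $I$, once for each possible $\omega'$. The difference still obeys \eqref{integrand}, and its Fourier integrand vanishes in the remaining region. So it is admissible. We are left with integrals
\[
J=\int(\chi\p_iw)(\chi'\p^{\nu'}w')(\chi'\p^{\nu''}w'')\,dx,\qquad|\nu'|=|\nu''|=m,
\]
where $w,w',w''$ are components of $U$.

If $\omega'\in Z_u$, put $f=\chi'\mathbb Pu$, where $\mathbb P$ is the Leray projector, and put $(\theta,K)=(1/\rho,M)$. On the support of $\chi'$ we have $|\xi|_N\gtrsim|\xi|$, so
\[
\|\chi'\nabla b\|_{H^m}+\|\chi'U-(0,f,0)\|_{H^m}\lesssim\md^{1/2}.
\]
If $\omega'\in Z_b$, put $f=\chi'b$ and $(\theta,K)=(1,N)$. Now $|\xi|_M\gtrsim|\xi|$ on the support of $\chi'$, so
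\[
\|\chi'\nabla u\|_{H^m}+\|\chi'U-(-h\cdot f,0,f)\|_{H^m}\lesssim\md^{1/2}.
\]
Up to admissible terms, we may thus replace the last two factors of $J$ by components $F,F'$ of derivatives of $f$ of order $m$. Each of them satisfies
\begin{equation}\label{Feq}
\p_tF+u\cdot\nabla F=\theta\Delta_KF+Y_2,\qquad\|Y_2\|_{L^2}\lesssim\md^{1/2}+\alpha\delta,\qquad\|K^{1/2}\nabla F\|_{L^2}\lesssim\md^{1/2}.
\end{equation}
To see this, apply $\chi'\mathbb P\p^{\nu'}$ to the momentum equation divided by $\rho$, or $\chi'\p^{\nu'}$ to the induction equation, and commute the coefficients by \eqref{KP}. The projector removes $\rho^{-1}\nabla P$ and the principal part of $\rho^{-1}\nabla\dv u$. The coupling terms are controlled by the bounds for $\chi'\nabla b$ and $\chi'\nabla u$ above.

On the support of $\chi$ the multiplier $\p_i(h\cdot\nabla)^{-1}$ is bounded. By the equations, the Fourier transforms of
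\[
h\cdot\nabla\vro,\qquad h\cdot\nabla u-\p_tb,\qquad h\cdot\nabla b-\p_tu
\]
are $O(\beta+\alpha^2)$ in $L^1$. Hence $\chi\p_iw=\p_t\psi+Y_3$, with $\|\psi\|_{W^{1,\infty}}\lesssim\alpha$ and $\|Y_3\|_{L^\infty}\lesssim\beta+\alpha^2$. The contribution of $Y_3$ is admissible. By \eqref{Feq} and integration by parts,
\[
\int\p_t\psi\,FF'dx=\frac d{dt}\int\psi FF'dx+O\big(\alpha^2\delta^2+\alpha\md+\delta\alpha\md^{1/2}\big).
\]
Since $\alpha\lesssim\delta$ and $|\int\psi FF'dx|\lesssim\delta^3$, this is admissible as well.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

The equations give $\|\p_tU+iAU\|_{H^{m-1}}\lesssim\|DU\|_{H^m}+\alpha\delta$. Apply \eqref{obs} to $\wh U(\cdot,\xi)$, multiply by $\jb\xi^{2m-2}$ and integrate in $\xi$. Using \eqref{ab}, we get
\[
\int_0^T\md\,dt\lesssim\sup_{[0,T]}\me+\int_0^T\|DU\|_{H^m}^2dt+\delta^4 .
\]
The proposition now follows from Lemmas \ref{lem-decay} and \ref{lem-top}.\qed

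\section{Proof of Theorem \ref{thm1}}\label{sec-thm1}

For any $M,N,\lambda$, system \eqref{mhd} is a symmetric hyperbolic system, with weights $(P'/\rho,\rho,1)$, plus the nonnegative constant-coefficient operator $D^*D$. The viscous commutators are absorbed by the dissipation, because $\|\ml u\|_{H^{m-1}}\lesssim\|DU\|_{H^m}$. The classical energy method (compare \cite{MN,GHPW1}) therefore gives a unique local solution in $C([0,T];H^m)$ for $m\ge3$. It retains any higher regularity of the data, and it can be continued as long as $\|U\|_{H^m}$ and $1/\rho$ stay bounded.

Suppose first that $U_0\in X\cap H^{m+2}$. The quantity $\sup_{[0,T]}(\me+\my^2)+\int_0^T\md\,dt$ is continuous in $T$. For its $L^q$ part this follows from Duhamel's formula. At $T=0$ it is $O(\|U_0\|_X^2)$. Take $\delta=C_1\|U_0\|_X$ with $C_1$ large. If $\|U_0\|_X$ is small, Proposition \ref{prop} improves the bound $\delta^2$ in \eqref{boot} to $\delta^2/2$. Hence \eqref{boot} persists and the solution is global. The estimates \eqref{est1} and \eqref{est2} follow from \eqref{boot} and \eqref{ab}. For general $U_0\in X$, truncate the data in frequency and pass to the limit in these uniform bounds.\qed

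\section{Proof of Theorem \ref{thm2}}\label{sec-inst}

We work with $W$. Smallness of $U$ and of $W$ in $H^m$ or in $X$ are equivalent, and their $H^m$ norms are comparable as long as $|W|\le1/2$. We rotate the coordinates freely. In this section, implicit constants may also depend on the profiles and on the number $\tau_*$ below, but not on the large parameter $T$.

\subsection{Preparatory tools}

For a smooth function $\wt W$ with $\dv\wt b=0$, let $\mathcal R=\p_t\wt W+L\wt W-\mq(\wt W)-\mc(\wt W)$ be its residual.

\begin{lemm}\label{lem-comp}
Fix $\delta,\tau_*>0$. Suppose that $\wt W$ is defined on $[0,\tau_*T]$, that $W_0$ is smooth with $\dv b_0=0$ and $\|W_0\|_{H^m}\le\delta$, and that $K=K(T)\ge1$. Assume that, as $T\to\infty$, $\wt W\to0$ in $L^\infty_t(L^2\cap L^\infty)$ and
\begin{gather}
\sup_t\big(\|\nabla\wt W\|_{L^\infty}+\|\ml\wt u\|_{L^\infty}\big)=O(T^{-1}),\qquad
\|W_0-\wt W(0)\|_{L^2}+T\sup_t\|\mathcal R\|_{L^2}=o(K^{-m}),\label{c1}\\
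\|\wt W(\tau_*T)\|_{H^m}\ge2/\delta,\qquad\|\wt W(\tau_*T)\|_{H^{m+1}}=O(K).\label{c2}
\end{gather}
Then for large $T$ the solution with data $W_0$ reaches $\|W\|_{H^m}\ge1/\delta$ at some time $t_*\le\tau_*T$.
\end{lemm}

\begin{proof}
Write \eqref{cons} as $\p_tW+\dv\mathcal F(W)=-D^*Dz$. Here $z=\mathcal S'(W)$, and
\[
\mathcal S(W)=\frac{|j|^2}{2\rho}+\frac{|b|^2}2+\int_1^\rho(\rho-s)\frac{P'(s)}s\,ds
\]
is uniformly convex for $|W|\le1/2$. The last two components of $z$ are $u$ and $b$. Conservation of energy for ideal MHD is the identity $\int\nabla z:\mathcal F(W)\,dx=0$, valid whenever $\dv b=0$. We use it at $W$ and at $\wt W$, together with its derivative at $\wt W$ in the direction $W-\wt W$. With the notation $f(W|\wt W)=f(W)-f(\wt W)-f'(\wt W)(W-\wt W)$, this gives
\begin{multline*}
\frac d{dt}\int\mathcal S(W|\wt W)\,dx+\|D(z-\wt z)\|_{L^2}^2\\
=\int\Big(-\nabla\wt z:\mathcal F(W|\wt W)+\ml\wt u\cdot u(W|\wt W)-\mathcal R\cdot\mathcal S''(\wt W)(W-\wt W)\Big)dx .
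\end{multline*}
By Gronwall's lemma and \eqref{c1}, $\|W-\wt W\|_{L^2}=o(K^{-m})$ as long as $|W|\le1/2$.

Suppose that $\|W\|_{H^m}$ stays below $1/\delta$. Then $\|W\|_{L^\infty}=o(1)$ by interpolation, so the solution exists on all of $[0,\tau_*T]$. By \eqref{c2}, for a large fixed $C$ the part of $\wt W(\tau_*T)$ with $|\xi|\le CK$ has $H^m$ norm at least $3/(2\delta)$. The same part of $W-\wt W$ is $o(1)$ in $H^m$. This is a contradiction.
\end{proof}

\noindent\textbf{Scales.} For $0<\theta<1/4$, define a frequency $k$, an amplitude $\ve$ and a volume $\Omega$ by
\[
k^{m-3/2}=T^{1/4-\theta},\qquad\ve=\frac1{kT},\qquad\Omega=\frac{T^{3/2+2\theta}}k,\qquad\text{so that}\quad\ve\,\Omega^{1/2}=k^{-m}.
\]
We require $k^{10}\le T^\theta$. For any $m\ge3$ this holds when $\theta$ is close to $1/4$. For the assertion about $X$ we take $\theta=(p-3/2)/2$ and enlarge $m_0(q)$ accordingly. Then $\ve\,\Omega^{1/p}\to0$.

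Our profiles depend on $(y,Y)=Sx\in\R\times\R^2$. Here $S$ is linear with $|\det S|\simeq\Omega^{-1}$, the fast variable is $y=k\,\omega\cdot x$ for a unit vector $\omega$, and $Y$ is slow. For a Schwartz function $f$, the function $\ve f(Sx)$ has $L^2$ norm $\simeq k^{-m}\|f\|_{L^2}$, gradient $O(1/T)$, and $H^m$ norm $\simeq\|\p_y^mf\|_{L^2}+o(1)$. Its Fourier transform is $O(\ve\,\Omega^{1/p})$ in $L^q$.

Each initial datum below is, up to a quadratic term and bounded multipliers, a sum of possibly modulated functions of this type. Each summand is either a derivative of such a function or has its spectrum in $|\xi|\ge1$. Hence $\||\xi|^{-1}\wh W_0\|_{L^q}\to0$ for the second choice of $\theta$, and it is enough to verify the hypotheses of Lemma \ref{lem-comp}.

We put $\tau=t/T$. We call a term \emph{negligible} if it is $O(k^{-m}T^{-1-\theta/10})$ in $L^2$, uniformly for $\tau\le\tau_*$. Two observations will be used for correctors.

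\smallskip\noindent(O1) Let $V,V_1$ have spectra in a subset of $\{|\xi|\lesssim k\log T\}$ of measure $\lesssim\Omega^{-1}(\log T)^C$. Suppose that $\|V\|_{L^2}\lesssim k^{-m}$, that $\|V_1\|_{L^2}\lesssim k^{-m}T^{-\theta}$, and that $\ml$ applied to the momentum component of $V$ is negligible. Put $\wt W=V+V_1$. By Bernstein's inequality, $\mq(\wt W)+\mc(\wt W)-\mq(V)$ is negligible, and $\|\nabla V_1\|_{L^\infty}+\|\ml\wt u\|_{L^\infty}=o(1/T)$.

\smallskip\noindent(O2) Let $v\in\R^3$. Suppose that, for $\xi$ in a closed cone, the common kernel of $A(\xi)-v\cdot\xi$ and $D(\xi)$ is a line $\mathbb Cr(\xi)$. Then $L(\xi)-iv\cdot\xi$ preserves $r(\xi)^\perp$, and its inverse there is uniformly bounded for $|\xi|\ge1$. Indeed, let $V\perp r$ and $F=(L-iv\cdot\xi)V$. Compactness and homogeneity give $|\xi||V|\lesssim|F|+|\xi||DV|$, while $|DV|^2\le|F||V|$.

\subsection{Failure of (H1) or (H2)}\label{sec-shear}

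In both cases we can choose coordinates such that $h=h_3e_3$ and $Me_2=0$. In addition, $\Delta_M$ is a multiple of $\p_3^2$ in the first case, and $\Delta_N$ is a multiple of $\p_3^2$ in the second. Let
\[
Sx=(kx_2,\ T^{-1/2-\theta}x_1,\ T^{-1-\theta}x_3).
\]
Choose small $f,\psi\in C_c^\infty(\R^3)$ with $f\,\p_y^2\psi\not\equiv0$, and set
\[
\bar u=\frac\ve k\,(\p_2,-\p_1,0)\big[\psi(Sx)\big],\qquad
w=\frac\ve k\,(-\p_3,0,\p_1)\Big[f(Sx)\sin\big(kx_1-\tau\,(\p_y\psi)(Sx)\big)\Big].
\]
Both fields are divergence free. Since $\ve k=1/T$, the leading terms of $\p_tw$ and $\bar u_1\p_1w$ cancel. Every other term in $(\p_t+\bar u\cdot\nabla)w$ contains a slow derivative. Counting slow derivatives in the same way, we see that
\[
(\p_t+\bar u\cdot\nabla)w,\quad\bar u\cdot\nabla\bar u,\quad(h+w)\cdot\nabla\bar u,\quad(h+w)\cdot\nabla w,\quad\Delta_M\bar u,\quad\p_3^2w
\]
are all negligible.

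If (H1) fails, take $(\wt\vro,\wt u,\wt b)=(0,\bar u+w,0)$. If (H2) fails, take $\wt u=\bar u$ and $\wt b=w$, and define $\wt\vro=-h\cdot w+O(|w|^2)$ by
\[
P(1+\wt\vro)+\tfrac12|h+w|^2=P(1)+\tfrac12|h|^2 .
\]
In either case the residual is negligible, and \eqref{c1} holds with $K=k$ and $W_0=\wt W(0)$. The quadratic part of $W_0$ is $o(1)$ in $H^m\cap L^1$.

The $H^m$ norm of $W_0$ is at most $\delta$ if $f$ and $\psi$ are small enough. As $T\to\infty$, the norm $\|w(\tau T)\|_{H^m}$ tends to a fixed multiple of $\|\p_y^m(fe^{-i\tau\p_y\psi})\|_{L^2}$, which grows like $\tau^m$. Thus \eqref{c2} holds for a large $\tau_*$.

\subsection{Failure of (H3)}

We may assume that (H1) holds. We may also assume $\lambda>0$, since otherwise (H4) fails. In suitable coordinates, $\Delta_M$ and $\Delta_N$ are multiples of $\p_1^2$, and $h=(h_1,0,h_3)$ with $h_3\ne0$. Let
\[
Sx=\big(kx_2,\ T^{-1/2-\theta}(h_3x_1-h_1x_3),\ T^{-1-\theta}x_3\big),\qquad\Lambda=\log T,\qquad K=\Lambda k .
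\]
On a profile, $\p_1$ gains $T^{-1/2-\theta}$ and $h\cdot\nabla$ gains $T^{-1-\theta}$. So $\Delta_M$ and $\Delta_N$ produce only negligible terms below, and we delete them from $L$.

Choose small $f,\psi\in C_c^\infty(\R^3)$ and $c_0>0$ such that $f\not\equiv0$, $\int\psi\,dy=0$, and $h_3\psi=-c_0y$ on the support of $f$. Truncate $f$ and $\psi$ smoothly to frequencies at most $\Lambda^{1/2}$. This changes them by $O(\Lambda^{-n})$ in every Schwartz seminorm, for every $n$. Set
\[
\bar u=\ve\,\psi(Sx)\,h,\qquad
\varphi=\ve\Lambda^{-m}f(Sx)\cos\big(K[x_3-h_3t+(1+c_0\tau)x_2]\big).
\]
Then $\|\varphi\|_{L^2}\simeq K^{-m}\|f\|_{L^2}$. The derivative of the phase along $\p_t+(h+\bar u)\cdot\nabla$ is $\Lambda(c_0y+h_3\psi)/T$. Therefore
\begin{equation}\label{transp}
\|\p_t\varphi+(h+\bar u)\cdot\nabla\varphi\|_{L^2}=o(K^{-m}/T).
\end{equation}

The spectrum of $\varphi$ lies within $O(k\Lambda^{1/2})$ of $\pm K(0,1+c_0\tau,1)$. It is thus contained in a fixed closed cone on which $h\cdot\xi\ne0$ and $\xi\times h\ne0$. On this cone put
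\[
n(\xi)=\operatorname{sign}(\xi_3)\frac{\xi\times h}{|\xi\times h|},\qquad r(\xi)=(0,n,-n).
\]
We have $L(\xi)r=i(h\cdot\xi)r$. Conversely, $(A-h\cdot\xi)V=0$ and $\xi\cdot u=0$ imply in turn $\xi\cdot b=0$, $\vro=0$, $h\cdot b=0$ and $u=-b$. So (O2) applies with $v=h$.

Let $w=n\varphi$ and $V=(0,\bar u+w,-w)$. The terms involving only $\bar u$ are negligible. The terms quadratic in $w$ are $O(\Lambda^{1-m}K^{-m}/T)$ in $L^2$. By \eqref{quad},
\[
\p_tV+LV-\mq(V)=r(\p_t+h\cdot\nabla)\varphi+F+o(K^{-m}/T),
\]
where
\[
F=\big(0,\ \dv(w\otimes\bar u+\bar u\otimes w),\ \dv(w\otimes\bar u-\bar u\otimes w)\big).
\]
In the orthogonal projection of $F$ onto $r$, the stretching terms $w\cdot\nabla\bar u$ cancel. Up to a negligible term, this projection is $r[n\cdot(\bar u\cdot\nabla w)]$. Since $n$ is a real unit vector,
\[
|n(\xi)\cdot n(\zeta)-1|=\tfrac12|n(\xi)-n(\zeta)|^2\lesssim|\xi-\zeta|^2/K^2
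\]
at the frequencies involved. Hence $n\cdot(\bar u\cdot\nabla w)=\bar u\cdot\nabla\varphi+O(\Lambda^{-1}K^{-m}/T)$ in $L^2$. By \eqref{transp}, the part of the residual along $r$ is $o(K^{-m}/T)$.

Let $F^\perp$ be the rest of $F$, and put $V_1=-(L-h\cdot\nabla)^{-1}F^\perp$. Its magnetic component is divergence free. By (O2),
\[
\|V_1\|_{L^2}\lesssim\Lambda K^{-m}/T,\qquad\|(\p_t+h\cdot\nabla)V_1\|_{L^2}\lesssim\Lambda^2K^{-m}/T^2 .
\]
By (O1), $\wt W=V+V_1$ and $W_0=V(0)$ satisfy \eqref{c1}. The $H^m$ norm of $W_0$ is at most $\delta$ for small $f$ and $\psi$. Also $\|w(\tau T)\|_{H^m}\ge c(1+c_0\tau)^m\|f\|_{L^2}-o(1)$, with $c$ independent of $\tau$. So \eqref{c2} holds for a large $\tau_*$.

\subsection{Failure of (H4)}

Now $\lambda=0$, and some unit vector $\omega\in\ker M$ satisfies $N\omega=0$ or $\omega\times h=0$. We choose a real unit eigenvector $r=(\vro_r,u_r,b_r)$ of $A(\omega)$, with eigenvalue $c>0$, as follows.
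\begin{itemize}
\item[(a)] Suppose that $\omega\times h=0$, and that $N\omega\ne0$ or $|h|\ne1$. Take the sound wave $r=(1,\omega,0)/\sqrt2$, with $c=1$.
\item[(b)] Suppose that $N\omega=0$ and $\omega\times h\ne0$. Take the fast magnetosonic wave. Thus $c^2$ is the larger root of $(c^2-1)(c^2-|h|^2)=|\omega\times h|^2$, and
\[
\vro_r\ne0,\qquad b_r=\frac{c^2\vro_r}{c^2-(h\cdot\omega)^2}\big(h-(h\cdot\omega)\omega\big).
\]
The other eigenvalues of $A(\omega)$ are at most $\max(1,|h|)<c$.
\item[(c)] Suppose that $N\omega=0$, $\omega\times h=0$ and $|h|=1$. Tilt $\omega$ by the angle $T^{-1/2-\theta}$, call the new vector $\omega$ again, and take the fast wave. Then $c^2=1+|\omega\times h|$ and $|b_r|=|\vro_r|$.
\end{itemize}
When $N\omega=0$ before tilting, $D^*D=O(k^3T^{-1-2\theta})$ at all the frequencies used below. It then produces only negligible terms, and we delete it from $L$.

In every case, for $|s|\ge1$, the number $ics$ is a simple eigenvalue of $L(s\omega)$, with projector $r\otimes r$. The inverse of $L(s\omega)-ics$ on $r^\perp$ is $O(T^{1/2+\theta})$. This follows from (O2) if $N\omega\ne0$, and from the gaps between the eigenvalues of $A(\omega)$ otherwise.

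Let $\xi=s\omega+\xi'$ with $1\le|s|\lesssim k\log T$ and $|\xi'|\lesssim T^{-3/4-\theta}\log T$. Then $L(\xi)-L(s\omega)=O(k^2T^{-3/4-\theta})$. By the perturbation theory of a simple eigenvalue, $L(\xi)$ has an eigenvalue and an associated spectral projector of the form
\begin{equation}\label{pert}
iv\cdot\xi+O(k^4T^{-1-\theta}),\qquad\Pi(\xi)=r\otimes r+O(k^2T^{-1/4}),\qquad\text{where }v_l=r\cdot A(e_l)r .
\end{equation}
The inverse of $L(\xi)-iv\cdot\xi$ on the range of $1-\Pi$ is still $O(T^{1/2+\theta})$. The range of $\Pi(\xi)$ lies in $E_\xi$.

On a plane wave $f(\omega\cdot x)r$, the first-order part of \eqref{quad} equals $-(f^2)'Q$, where
\[
Q=\Big(0,\ (\omega\cdot u_r)u_r+\tfrac12\big(P''(1)\vro_r^2+|b_r|^2\big)\omega,\ 0\Big).
\]
Here we used the eigenvector relations $\omega\cdot u_r=c\vro_r$ and $(\omega\cdot u_r)h-(h\cdot\omega)u_r=cb_r$. The eigenvector equation also gives $|u_r|^2=\vro_r^2+|b_r|^2$. Hence
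\[
g:=r\cdot Q=c\vro_r\Big[\big(1+\tfrac12P''(1)\big)\vro_r^2+\tfrac32|b_r|^2\Big]
\]
satisfies $|g|\simeq1$, uniformly in $T$.

Let $f(\tau,y,Y)$ solve the Burgers equation $\p_\tau f+\p_y(f^2)=0$ with data $f_1(y)f_2(Y)$. Here $f_1,f_2$ are smooth and compactly supported, $f_1\not\equiv0$ is small, $0\le f_2\le1$, and $f_2=1$ on a ball. For all $Y$ in this ball, $\sup_y|\p_yf|$ blows up at the first singular time. So there is an earlier time $\tau_*$ at which $\|\p_y^mf\|_{L^2}$ is as large as we wish.

Let $f_T$ be the restriction of $f$ to $y$-frequencies of modulus between $1/\log T$ and $\log T$, and to $Y$-frequencies at most $\log T$. Then $f_T\to f$ in $C^1([0,\tau_*];H^n)$ for every $n$. With $x'$ denoting the coordinates orthogonal to $\omega$, set
\[
Sx=(k\,\omega\cdot x,\ T^{-3/4-\theta}x'),\qquad V=\frac\ve g\,\Pi\Big[r\,f_T\big(\tau,S(x-vt)\big)\Big].
\]
The viscous part of $\mq(V)$ is negligible. By \eqref{pert} and Bernstein's inequality, $\|\nabla V\|_{L^\infty}=O(1/T)$. Up to errors $o(k^{-m}/T)$ in $L^2$, we also have
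\[
\p_tV+LV=\frac{\ve}{gT}\,r\,\p_\tau f,\qquad\mq(V)=-\frac\ve{g^2T}\,Q\,\p_y(f^2),
\]
with the profiles evaluated at $S(x-vt)$.

Let $F$ be the part of $\mq(V)$ with $|\omega\cdot\xi|\ge k/\log T$. The rest of $\mq(V)$ is $o(k^{-m}/T)$. Since $r\cdot Q=g$, the Burgers equation gives $\p_tV+LV-\Pi F=o(k^{-m}/T)$. We remove $(1-\Pi)F$ by the corrector $V_1=(L-v\cdot\nabla)^{-1}(1-\Pi)F$, which satisfies
\[
\|V_1\|_{L^2}+T\|(\p_t+v\cdot\nabla)V_1\|_{L^2}\lesssim k^{-m}T^{-1/2+\theta}(\log T)^C\lesssim k^{-m}T^{-\theta}.
\]
By (O1), $\wt W=V+V_1$ and $W_0=V(0)$ satisfy \eqref{c1} with $K=k$. Finally, $\|V(\tau T)\|_{H^m}\simeq\|\p_y^mf(\tau)\|_{L^2}+o(1)$, with constants independent of $f$. So $\|W_0\|_{H^m}\le\delta$ for small $f_1$, and \eqref{c2} holds for a suitable $\tau_*$.

Lemma \ref{lem-comp} now applies in all cases, and Theorem \ref{thm2} is proved.\qed

\end{document}
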